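\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\F{{\mathbb F}}\def\P{{\mathbb P}}
\def\cO{{\mathcal O}}\def\cX{{\mathcal X}}\def\cE{{\mathcal E}}\def\p{{\mathfrak p}}
\def\Pic{\operatorname{Pic}}
\def\dP{dP$_{\rm II}$}

\title{Resonance and the almost good reduction of discrete Painlev\'e equations over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a discrete Painlev\'e equation has an almost good reduction modulo a prime. We treat every surface type of Sakai's classification and every prime at which the space of initial conditions reduces well. The property holds, over the local field and its finite extensions, if and only if no time-dependent root variable is congruent to a power (in the additive case, a multiple) of the step. It always holds outside at most sixteen rational curves, and there the confinement length is bounded independently of the prime and of the parameters. For every odd prime $p$ we also give points of $\Z_p^2$ at which the \dP\ equation violates the original definition. The conjecture that all discrete Painlev\'e equations have an almost good reduction thus needs a non-resonance condition.
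\end{abstract}

\noindent\textit{Keywords:} discrete Painlev\'e equation; almost good reduction; space of initial conditions; flop.

\section{Introduction}

This article concerns the reduction of discrete Painlev\'e equations from a $p$-adic field to a finite field. A single time step need not commute with the reduction, because a denominator may be divisible by $p$. Kanki, Mada, Tamizhmani and Tokihiro \cite{KMTT} said that an equation has an \textit{almost good reduction} if commutativity is restored after finitely many steps. They proposed this property as an arithmetic form of singularity confinement.

So far the property has been examined one equation at a time, by computing iterates. In \cite{KMTT} it was proved for the \dP\ equation after the coefficients had been replaced by periodic ones. Kanki, Mada and Tokihiro \cite{KMT} constructed the space of initial conditions of \dP\ over finite fields and proved the property for $q$P$_{\rm II}$. Both papers conjecture that it extends to the other discrete Painlev\'e equations. Kanki treated $q$P$_{\rm III}$ and $q$P$_{\rm IV}$ in \cite{K1}, and $q$P$_{\rm I}$ and $q$P$_{\rm V}$ in \cite{K2}, under various restrictions on the parameters. The orbits and integrals of the reduced equations themselves have been studied by Joshi and Roffelsen \cite{JR1,JR2}.

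We treat all the equations of Sakai's list \cite{Sakai} at once: elliptic, multiplicative and additive. The reduced space of initial conditions contains a union $R$ of at most sixteen rational curves, which we call resonant. We prove that a residue class outside $R$ is confined within a number of steps that depends only on the type of the equation. For a residue class on $R$, all sufficiently high iterates have bad reduction (Theorem \ref{main}). This gives a necessary and sufficient condition for an almost good reduction in terms of root variables (Corollary \ref{criterion}). The $q$P$_{\rm II}$ equation of \cite{KMT} turns out to be exceptional: outside three surface types, every equation over a number field fails at infinitely many primes (Corollary \ref{global}). For \dP\ we give a counterexample to the conjecture in its original form (Proposition \ref{counter}).

The method is to compare the spaces of initial conditions at different times over the ring of integers, where they differ by flops. Saito and Umemura \cite{SU} explained the B\"acklund transformations of the Painlev\'e equations as flops. The relation between flops and reflections goes back to Burns and Rapoport \cite{BR}, and Liedtke and Matsumoto \cite{LM} used it for the reduction of K3 surfaces. We prove the version needed here, and combine it with the recurrence of orbits on a finite phase space (compare \cite{RV}).

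\section{The space of initial conditions over a local field}

The difficulty is already visible in the \dP\ equation
\begin{equation}\label{dP2}
u_{n+1}+u_{n-1}=\frac{\alpha_n}{1-u_n}+\frac{\beta_n}{1+u_n},\qquad
\alpha_n=\frac{a+z_n}{2},\quad \beta_n=\frac{a-z_n}{2},
\end{equation}
where $z_n=z_0+\varepsilon n$. Suppose that $\alpha_n$ is divisible by $p$ but is not zero. The reduced equation has no pole at $u_n=1$, whereas $\alpha_n/(1-u_n)$ takes every residue on the class $u_n\equiv1$. The equation has a space of initial conditions over each of the two fields, but the two time evolutions are not compatible. In this section we measure the discrepancy in general.

\subsection{Sakai surfaces and discrete Painlev\'e equations}

A \textit{Sakai surface} is a smooth projective rational surface $X$ with an effective anticanonical divisor $D=\sum_{i=1}^d m_iD_i$ such that $D\cdot D_i=0$ for all $i$. Curves are taken over an algebraic closure, and all divisor classes are assumed to be defined over the base field. Put $\Lambda=\Pic X$ and $\delta=[D]$. The class $\delta$ is nef, and $\delta^\perp/\Z\delta$ is the negative definite $E_8$ lattice.

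Let $D^\perp$ be the set of classes orthogonal to all $D_i$. A \textit{root} is a class $\gamma\in D^\perp$ with $\gamma^2=-2$. The period map is
\[
\chi:D^\perp\to\Pic^0(D),\qquad \chi(\gamma)=\cO(\gamma)|_D .
\]
Its target is an elliptic curve, the multiplicative group or the additive group, and we write it multiplicatively. We call $\chi(\gamma)$ the \textit{root variable} of $\gamma$, and $\chi(\delta)$ the \textit{step}.

A \textit{nodal curve} is a $(-2)$-curve disjoint from $D$. By adjunction, a curve of negative self-intersection is a $(-1)$-curve, a component of $D$ or a nodal curve. Let $W(X)$ be the group generated by the reflections $s_C(A)=A+(A\cdot C)C$ in the nodal curves. We use three facts.

\begin{itemize}
\item[(F1)] If $A$ is nef and $A\cdot\delta\ge2$, then $|A|$ has no base points and $H^1(A)=H^2(A)=0$. This holds in any characteristic \cite[Theorem III.1]{Har}.
\item[(F2)] By the Riemann--Roch theorem, $A$ is effective if $A\cdot\delta>0$ and $A^2+A\cdot\delta\ge0$.
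\item[(F3)] Consider the classes $A$ with $A^2>0$, $A\cdot\delta\ge2$, all $A\cdot D_i\ge0$, and $A\cdot E\ge0$ whenever $E^2=-1$ and $E\cdot\delta=1$. This set is stable under the isometries that fix $\delta$ and permute the $D_i$. By (F2) it contains all nef classes with $A^2>0$ and $A\cdot\delta\ge 2$. Its members are effective, and are nef if they are non-negative on the nodal curves. A reflection in a nodal curve with $A\cdot C<0$ lowers the degree with respect to an ample class. Hence finitely many such reflections lead to a nef class, the \textit{nef representative} of $A$. It is the only nef class in $W(X)A$, since a closed chamber of a reflection group meets an orbit at most once.
\end{itemize}

Let $S$ be $\P^2$ or the quadric $\P^1\times\P^1\subset\P^3$. Let $\pi_0:X\to S$ be a birational morphism and put $L=\pi_0^*\cO(1)$. Let $T$ be an isometry of $\Lambda$ of infinite order that fixes $\delta$ and permutes the $D_i$, and let $L_n$ be the nef representative of $T^nL$. A \textit{discrete Painlev\'e equation} is a sequence
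\[
\phi_n=\pi_{n+1}\circ\pi_n^{-1}\qquad(n\in\Z),
\]
where $\pi_n:X\to S$ are birational morphisms with $\pi_n^*\cO(1)=L_n$, and where the step has infinite order. We write $\phi_n^m=\pi_{n+m}\circ\pi_n^{-1}$.

When $T$ is a translation and $X$ has no nodal curves, this is Sakai's definition \cite{Sakai}. A general $T$ allows symmetric forms such as \eqref{dP2}. The nef representative describes the usual formulas at special parameter values, as one sees by applying Proposition \ref{baselocus} below to a one-parameter family.

Fix $r\ge1$ such that $T^r$ fixes every $D_i$ and acts trivially on $\delta^\perp/\Z\delta$. Then
\begin{equation}\label{lambda}
T^r\gamma=\gamma+\lambda(\gamma)\delta\qquad(\gamma\in\delta^\perp)
\end{equation}
for a linear form $\lambda$ that vanishes on the $D_i$. The form $\lambda$ is not zero, because an isometry that is trivial on $\delta^\perp$ is the identity. We call a root \textit{moving} if $\lambda(\gamma)\ne0$. The moving roots are those whose root variables drift with time.

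The next two lemmas are essentially known (compare \cite{Loo,Sakai,Tot}). We include proofs valid in all characteristics. A \textit{nodal fibre} is a connected component $F$ of the union of the nodal curves, and $\Lambda_F\subset\Lambda$ is the span of its components. Each $\Lambda_F$ is stable under $W(X)$.

\begin{lemma}\label{roots}
Let $\gamma$ be a root with $\chi(\gamma)=1$. Then $\gamma$ is $W(X)$-equivalent to a nodal curve. One of $\pm\gamma$ is a non-negative combination of the components of a single nodal fibre.
\end{lemma}

\begin{proof}
Suppose that neither of $\pm\gamma$ is effective. Then $H^0(-\gamma)=0$ and $H^2(-\gamma)=H^0(\gamma-\delta)^*=0$. Riemann--Roch gives $H^1(\gamma-\delta)=H^1(-\gamma)^*=0$. So the section $1$ of $\cO(\gamma)|_D\cong\cO_D$ lifts to $X$, a contradiction.

We may thus assume that $\gamma$ is effective. Its components outside $D$ are disjoint from $D$, and its part supported on $D$ has square $0$. Hence there is a nodal curve $C$ with $c=-\gamma\cdot C>0$. The root $\gamma'=s_C\gamma=\gamma-cC$ also satisfies $\chi(\gamma')=1$. If $-\gamma'$ is effective, then $\gamma=C$, because $cC$ is the only member of $|cC|$. Otherwise $\gamma'$ is effective, has smaller degree, and satisfies $\gamma'\cdot C>0$. We conclude by induction.
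\end{proof}

\begin{lemma}\label{fibres}
Suppose that the base field is finite, and let $\ell$ be the order of the step. On every nodal fibre $F$ there is an effective divisor $\hat F$ of class $\ell\delta$ whose support is all of $F$. The intersection form is negative definite on any proper subset of the components of $F$. There are at most $2(9-d)\le16$ nodal curves.
\end{lemma}

\begin{proof}
Let $C$ be a component of $F$. The root $\ell\delta-C$ has trivial root variable and is not orthogonal to $C$, so it lies in $\Lambda_F$ by Lemma \ref{roots}. Write $\ell\delta=N_+-N_-$, with $N_\pm\ge0$ supported on $F$ and without common components. Each term of $0=N_+^2+N_-^2-2N_+\cdot N_-$ is non-positive. Hence $N_+$ is a positive multiple of $\delta$ and is orthogonal to all the components of $F$. Connectedness forces $N_+$ to have support $F$, so $N_-=0$.

Zariski's lemma gives the definiteness. It also shows that a fibre with $n_F\ge2$ components spans a sublattice of rank $n_F-1$ in $D^\perp/\Z\delta$. These sublattices are mutually orthogonal, so $\sum(n_F-1)\le9-d$.
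\end{proof}

\subsection{Good models and flops}

Let $\cO$ be a complete discrete valuation ring with fraction field $K$, maximal ideal $\p$ and residue field $k$. A \textit{good model} of a Sakai surface $X$ over $K$ is a smooth projective $\cO$-scheme $\cX$ with generic fibre $X$ and the following two properties. The closures of the $D_i$ have geometrically integral fibres. The special fibre $\bar X$, with the reduction $\bar D$ of $D$, is a Sakai surface.

Specialization identifies $\Lambda$ with $\Pic\bar X$, and the period map $\bar\chi$ of $\bar X$ is the reduction of $\chi$. Put $W=W(\bar X)$. By Lemma \ref{roots}, a nodal curve of $X$ is a non-negative combination of the components of one nodal fibre of $\bar X$, and $W(X)\subset W$. For an effective divisor $Y$ on $X$, let $\bar Y$ be the special fibre of its closure.

\begin{lemma}\label{flop}
Let $C$ be a nodal curve of $\bar X$ whose class is not effective on $X$. Then $X$ has a good model $\cX^+$, again with special fibre $\bar X$, such that $\cX^+\setminus C=\cX\setminus C$. For every effective divisor $Y$ on $X$, the reduction in the new model is
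\begin{equation}\label{flopformula}
\bar Y^+=\bar Y+(Y\cdot C)\,C .
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $H$ be ample on $\bar X$ and put $H'=2H+(H\cdot C)C$. Then $H'^2>0$, $H'\cdot C=0$, and $H'$ is positive on all other curves of $\bar X$. A curve of $X$ orthogonal to $H'$ would specialize to a multiple of $C$. By adjunction its class would be $C$, which is excluded. So $H'$ is ample on $X$.

Since $\Lambda$ is unimodular, some class has intersection number $1$ with $C$. Adding a large multiple of $H'$, we obtain a class $B$ with $B\cdot C=1$ and $B\cdot\delta\ge2$, such that $B$ is ample on $\bar X$ and $A=s_CB=B+C$ is ample on $X$. The sequence
\[
0\to\cO(B)\to\cO(A)\to\cO_C(-1)\to0
\]
and (F1) give $H^1(\bar X,A)=0$. Therefore every divisor $G+C$ with $G\in|B|$ lifts to $\cX$.

(ii) Write $\bar Y=\mu C+Y'$ with $C\not\subset Y'$. We claim that $\mu\ge-Y\cdot C$. After an unramified extension we may take $k$ infinite. Choose $G\in|B|$ such that $G$ does not contain $C$ or a component of $Y'$, and misses the finite set $Y'\cap C$. Lift $G+C$ to a divisor $\mathcal G$ on $\cX$.

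A common component of $Y$ and $\mathcal G_K$ would reduce to $C$, so there is none. At the points of $Y'\cap G$, the intersection of $\mathcal G$ with the closure of $Y$ is finite and flat over $\cO$. These points therefore contribute $Y'\cdot G$ to the intersection on $X$, and
\[
Y'\cdot G\le Y\cdot A=Y\cdot C+\mu+Y'\cdot G .
\]
This proves the claim.

(iii) Let $\mathcal A=\bigoplus_{j\ge0}H^0(\cX,jA)$. Since $A\cdot C=-1$, the claim shows that the reduction of a section of $jA$ vanishes on $jC$. Dividing by the equation of $jC$, we embed $\mathcal A\otimes k$ in $\bigoplus_jH^0(\bar X,jB)$. By (F1) and Riemann--Roch, $h^0(X,jA)=h^0(\bar X,jB)$, so this embedding is an isomorphism. By Nakayama's lemma $\mathcal A$ is finitely generated. Thus $\cX^+=\operatorname{Proj}\mathcal A$ is flat and projective with fibres $X$ and $\bar X$, and hence is smooth.

The sections of $A$ define a morphism $\cX\setminus C\to\cX^+$. It is the natural open immersion on both fibres, so it is an open immersion. Since $C$ misses $\bar D$, the model $\cX^+$ is good.

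(iv) We have $\bar Y^+=\bar Y+c(Y)C$, where $c$ is a linear function of the class. Specialization preserves self-intersections, so $c(Y)\,(c(Y)-Y\cdot C)=0$ identically. By construction $c(A)=-1$. Hence $c(Y)=Y\cdot C$.
\end{proof}

\begin{proposition}\label{baselocus}
Let $A$ be nef on $X$ with $A^2>0$ and $A\cdot\delta\ge2$. Let $\bar A$ be its nef representative on $\bar X$, reached by the successive reflections $A_{t+1}=A_t-c_tC_t$ with $c_t=-A_t\cdot C_t>0$. Put $Z(A)=\sum c_tC_t$.
\begin{itemize}
\item[\rm(i)] On a good model obtained from $\cX$ by flops, $A$ specializes to $\bar A$ and has no base points.
\item[\rm(ii)] The reductions of the sections in $H^0(\cX,A)$ cut out the system $Z(A)+|\bar A|$. In particular their base locus on $\cX$ is the support of $Z(A)$.
\item[\rm(iii)] The part $Z_F$ of $Z(A)$ on a nodal fibre $F$ satisfies $Z_F^2+2\bar A\cdot Z_F=0$.
\end{itemize}
\end{proposition}

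\begin{proof}
Since $A$ is nef on $X$ and $A_t\cdot C_t<0$, Lemma \ref{flop} applies at every stage. In the last model the class is nef on both fibres. By (F1), all its sections lift from $\bar X$ and have no base points. This proves (i).

The models agree in codimension one, so they have the same sections, and \eqref{flopformula} gives (ii). Reflections in different nodal fibres commute and do not affect the intersection numbers with each other's components. Hence $\bar A+Z_F\in W\bar A$, and comparing squares gives (iii).
\end{proof}

We say that the equation is \textit{defined over $\cO$} if $X$ has a good model $\cX$ on which every $\pi_n$ induces a birational map $\bar X\dashrightarrow S_k$. For a concrete equation this means that the surface at time $0$ reduces well and that each $\phi_n$ stays birational modulo $\p$.

In that case the three or four coordinates of $\pi_n$, suitably scaled, have linearly independent reductions. By (F1) they form a basis of $H^0(\cX,L_n)$. Proposition \ref{baselocus} then has three consequences.
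\begin{itemize}
\item $\pi_n$ is a morphism on a good model $\cX_n$ with special fibre $\bar X$. From now on we take $\cX=\cX_0$.
\item Its reduction is a birational morphism $\bar\pi_n:\bar X\to S_k$, given by the nef representative $\bar L_n$ of $T^nL$ on $\bar X$.
\item The indeterminacy locus of $\pi_n$ on $\cX$ is the support of $Z(L_n)$.
\end{itemize}
Thus $\bar X$ is the space of initial conditions of the reduced equation $\tilde\phi_n=\bar\pi_{n+1}\circ\bar\pi_n^{-1}$. Any other good model on which $\pi_n$ has birational reduction has the same special fibre. Indeed, (ii) applied to a very ample class of that model gives a birational morphism between two surfaces with $K^2=0$.

Conversely, let $S=\P^2$. By (F1) and Proposition \ref{baselocus}, any basis of $H^0(\cX,L_n)$ defines a map with birational reduction. So every equation whose surface has a good model is defined over $\cO$ after linear changes of coordinates.

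\section{Almost good reduction and resonance modulo a prime}

Now let $K$ be a finite extension of $\Q_p$, and let the equation be defined over $\cO$. A tilde denotes reduction modulo $\p$. We first recall the original notion.

\begin{definition}[\cite{KMTT,KMT}]\label{olddef}
The system $(\phi_n)$ has an almost good reduction on a domain in $\Z_p^2$ if, for every $n$ and every point $(x,y)$ of the domain, there is $m\ge1$ with
\begin{equation}\label{AGR}
\widetilde{\phi_n^m(x,y)}=\widetilde{\phi_n^m}(\tilde x,\tilde y).
\end{equation}
\end{definition}

As in \cite{KMTT,K1}, the two sides of \eqref{AGR} are understood to be finite. To define an evolution over the finite field, $m$ must depend only on the residue class, and the new state must again be an admissible initial state. We build these requirements into the definition, and make it stable under extension of $K$. Let $U_n\subset S(\bar k)$ be the complement of the finitely many base points, that is, of the points blown up by $\bar\pi_n$.

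\begin{definition}\label{newdef}
The map $\phi_n^m$ has a \textit{good reduction at} $P\in S(\bar k)$ if its reduction is defined at $P$ and
\[
\widetilde{\phi_n^m(P')}=\widetilde{\phi_n^m}(P)
\]
for all lifts $P'$ of $P$, over finite extensions of $K$, at which $\phi_n^m$ is defined. The equation has an \textit{almost good reduction} if, for every $n$ and $P\in U_n$, some $\phi_n^m$ with $m\ge1$ has a good reduction at $P$ and sends $P$ into $U_{n+m}$.
\end{definition}

\begin{lemma}\label{regular}
The map $\phi_n^m$ has a good reduction at $P$ if and only if it is regular at $P$ as a rational map of the $\cO$-scheme $S_\cO$.
\end{lemma}

\begin{proof}
Regularity is clearly sufficient. Suppose that the map is not regular at $P$. By Zariski's main theorem, the closure of its graph has a fibre of positive dimension over $P$. This closure is integral and flat over $\cO$. So each closed point of the fibre lifts, over a finite extension of $K$, to any given dense open subset of the graph. Hence $\widetilde{\phi_n^m(P')}$ takes infinitely many values.
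\end{proof}

We call a nodal fibre $F$ of $\bar X$ \textit{resonant} if it has a moving component, that is, if $\lambda$ does not vanish on $\Lambda_F$. Let $R\subset\bar X\setminus\bar D$ be the union of the resonant fibres. By Lemma \ref{fibres} it consists of at most sixteen rational curves. Our main result is the following.

\begin{theorem}\label{main}
Consider a discrete Painlev\'e equation of any type, defined over $\cO$. Let $P\in U_n$ and $\xi=\bar\pi_n^{-1}(P)$.
\begin{itemize}
\item[\rm(i)] If $\xi\notin R$, there is $m$ with $1\le m\le M$ such that $\phi_n^m$ is a local isomorphism of $S_\cO$ at $P$ and sends $P$ into $U_{n+m}$. The bound $M$ depends only on the lattice data $(\Lambda,D_i,L,T)$. It does not depend on $p$, $K$, the parameters, $n$ or $P$.
\item[\rm(ii)] If $\xi\in R$, then $\phi_n^m$ has a good reduction at $P$ for only finitely many $m\ge1$.
\end{itemize}
\end{theorem}

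\begin{proof}
Write $L_n=wT^nL$ with $w\in W(X)$. Starting from time $n$ amounts to replacing $(\cX,L,T)$ by $(\cX_n,L_n,wTw^{-1})$. The new lattice data are isometric to the old ones. The set $R$ does not change, because each $\Lambda_F$ is stable under $W$. We may therefore take $n=0$. Let $\cE_m\subset\bar X$ be the union of the curves contracted by $\bar\pi_m$. By assumption $\xi\notin\cE_0$.

\medskip\noindent\textit{Step 1: if $r$ divides $m$, then $\pi_m$ is regular on $\cX\setminus R$.}
Let $C$ be a component of a non-resonant fibre. By \eqref{lambda}, $T^mL\cdot C=L\cdot C\ge0$. We pass from $T^mL$ to $L_m$, and then to $\bar L_m$, by reflections in nodal curves of $X$ or $\bar X$ on which the current class is negative. Each such curve is a non-negative combination of the components of one nodal fibre. By induction this fibre is resonant, and the reflection does not change the intersection numbers with the other fibres. Hence $Z(L_m)$ is supported on $R$.

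In particular, if $\xi\notin R\cup\cE_m$, then $\pi_m$ is birational and \'etale at $\xi$. So $\phi_0^m$ is a local isomorphism at $P$, with image in $U_m$.

\medskip\noindent\textit{Step 2: $\xi\notin\cE_m$ for some positive multiple $m$ of $r$.}
Each $\bar\pi_m$ is a composition of eight or nine blow-ups at $k$-rational points, and $k$ is finite. So the triples $(\bar X,\bar D,\bar\pi_m)$ fall into finitely many isomorphism classes over $k$. Let $\Gamma$ be the group of isometries induced by the $k$-automorphisms of $(\bar X,\bar D)$. It normalizes $W$.

Choose $e_m\in WT^m$ with $e_mL=\bar L_m$. The classes $e_mL$ lie in finitely many $\Gamma$-orbits. The stabilizer of $L$ among the isometries of $\Lambda$ is finite, since $L^\perp$ is definite. Hence the $e_m$ lie in finitely many cosets $\Gamma e$. There are therefore $m$, $N\ge1$ and an automorphism $g$ with $e_{m+N}=g^*e_m$, and so $g^*\in WT^N$.

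For every $j$, the class $g^*\bar L_j$ is nef and lies in $WT^{j+N}L$, so it equals $\bar L_{j+N}$. Thus $\cE_{j+N}=g^{-1}(\cE_j)$. The point $\xi$ is defined over a finite field, so $g^s(\xi)=\xi$ for some $s\ge1$. It follows that $\xi\notin\cE_{rsN}$.

\medskip\noindent\textit{Step 3: the uniform bound.}
Consider all Sakai surfaces with a sequence of blow-downs to $S$ and a marking by the data $(\Lambda,D_i,L)$, where $L$ is the pull-back of $\cO(1)$. They occur in finitely many families $\mathcal Y\to V$ with $V$ integral and of finite type over $\Z$. Indeed, the centres are parametrized by a tower of blow-ups, the curves $D_i$ by Hilbert schemes, and each surface has finitely many such markings.

Fix a family, and let $\eta$ be the generic point of $V$. For a positive multiple $m$ of $r$, take the curves on $\mathcal Y_\eta$ that are orthogonal to the nef representative of $T^mL$. Let $\Theta_m\subset\mathcal Y$ be the closure of their union. Suppose that our $\bar X$ is the fibre over $b\in V$. We claim that
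\begin{equation}\label{theta}
\Theta_m\cap(\bar X\setminus R)=\cE_m\setminus R .
\end{equation}

Pull the family back to any complete discrete valuation ring whose generic point lies over $\eta$ and whose closed point lies over $b$. This gives a good model. Proposition \ref{baselocus} and Step 1 apply to it, since they do not use the order of the step or the finiteness of the residue field. We obtain a morphism from the complement of $R$ to a plane or a quadric. The target is smooth, because its special fibre is the image of $\bar\pi_m$.

The ramification divisor of this morphism does not contain the special fibre, so it is the closure of its generic fibre. Its generic fibre consists of the curves that define $\Theta_m$, and its special fibre is $\cE_m\setminus R$. This proves the inclusion $\supset$ in \eqref{theta}. Conversely, every point of $\Theta_m$ over $b$ is reached from a generic point of $\Theta_m$ along such a valuation ring. This proves the inclusion $\subset$.

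Since $\mathcal Y$ is noetherian, there is $J$ with $\bigcap_{j=1}^J\Theta_{rj}=\bigcap_{j\ge1}\Theta_{rj}$. We take one $J$ for all the families and put $M=rJ$. Suppose that $\xi\notin R$ lies in $\cE_{rj}$ for all $1\le j\le J$. By \eqref{theta} it lies in $\cE_{rj}$ for all $j\ge1$, contrary to Step 2. Together with Step 1 this proves (i).

\medskip\noindent\textit{Step 4: proof of {\rm(ii)}.}
The step has infinite order, so the span of the nodal curves of $X$ contains no non-zero multiple of $\delta$. This span is therefore definite, and $W(X)$ is finite. Write $L_m=w_mT^mL$ with $w_m\in W(X)$, and $m=rj+s$ with $0\le s<r$.

Let $F$ be the resonant fibre through $\xi$. For a component $C$ of $F$, \eqref{lambda} gives
\[
L_m\cdot C=T^sL\cdot w_m^{-1}C-j\,(L\cdot\delta)\,\lambda(w_m^{-1}C).
\]
The isometry $w_m$ preserves $\Lambda_F$, on which $\lambda\ne0$. So for large $m$, the number $\max_C|L_m\cdot C|$ lies between two fixed positive multiples of $m$. On the other hand,
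\[
0\le\bar L_m\cdot C\le\bar L_m\cdot\hat F=\ell\,(L\cdot\delta).
\]
Hence $\max_C|Z_F\cdot C|$ also has exact order $m$, where $Z_F$ is the part of $Z(L_m)$ on $F$.

Write $Z_F=t\hat F+Z'$, where $t\ge0$ is rational and $Z'\ge0$ omits at least one component of $F$. Then $Z'\cdot C=Z_F\cdot C$. By the definiteness in Lemma \ref{fibres}, the coefficients of $Z'$ are $O(m)$, and $-Z'^2\ge cm^2$ for a constant $c>0$. Proposition \ref{baselocus}(iii) now gives
\[
2t\ell\,(L\cdot\delta)=-Z'^2-2\bar L_m\cdot Z'\ge cm^2-O(m).
\]
Thus $t>0$ for all large $m$, and $\pi_m$ is indeterminate at every point of $F$. Since $\pi_0$ is a local isomorphism at $\xi$, Lemma \ref{regular} completes the proof.
\end{proof}

In case (i), the map $\phi_n^m$ commutes on the residue class of $P$ with reduction modulo every power of $\p$. In the standard forms of the equations the reduced parameters are periodic, so that $\bar\pi_{n+N}=\bar\pi_n\circ g$ for an automorphism $g$. If we drop the bound $M$, Steps 1 and 2 then let us choose $m$ so that $P$ returns to itself. Hence \eqref{AGR} holds with finite values at every point whose residue class is finite, is not a base point, and lies off $R$.

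\begin{corollary}\label{criterion}
For a discrete Painlev\'e equation defined over $\cO$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] The equation has an almost good reduction in the sense of Definition \ref{newdef}.
\item[\rm(b)] $R$ is empty.
\item[\rm(c)] There is no moving root $\gamma$ such that $\bar\chi(\gamma)$ is a power of $\bar\chi(\delta)$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{main}(i) shows that (b) implies (a). Suppose that $F$ is a resonant fibre. Since $L\cdot\hat F>0$, it has a point over some $P\in U_0$. Repeated use of (a) would give infinitely many iterates with a good reduction at $P$, contrary to Theorem \ref{main}(ii). So (a) implies (b).

A moving nodal curve violates (c). Conversely, let $\gamma$ be moving with $\bar\chi(\gamma)=\bar\chi(\delta)^j$. By Lemma \ref{roots}, the moving root $\gamma-j\delta$ lies in some $\Lambda_F$, and this $F$ is resonant.
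\end{proof}

An equation over a number field has a good model at all but finitely many primes. At each of these we use coordinates in which it is defined over the local ring.

\begin{corollary}\label{global}
A discrete Painlev\'e equation over a number field has an almost good reduction at all but finitely many primes if and only if it has no moving root. This can happen only for the surface types $A_6^{(1)}$, $A_7^{(1)}$ and $D_7^{(1)}$.
\end{corollary}

\begin{proof}
If no root moves, Corollary \ref{criterion} applies at every good prime. Let $\gamma$ be a moving root.

In the additive case, the quotient $\chi(\gamma)/\chi(\delta)$ reduces into the prime field at almost every prime of degree one. So (c) fails infinitely often.

In the other cases, the $\chi(\gamma+j\delta)$ with $j\in\Z$ are infinitely many points of a one-dimensional torus or an elliptic curve. Remove the identity from this curve. If (c) failed at only finitely many primes, all but at most one of these points would be integral outside a fixed finite set of primes. This contradicts the theorem of Siegel and Mahler \cite[Chapter IX]{Sil}.

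Finally, $\lambda$ is non-zero on $D^\perp$. So a moving root exists whenever the roots span $D^\perp\otimes\Q$. In Sakai's table \cite{Sakai}, this is so for all types that admit a $T$ of infinite order, except the three listed.
\end{proof}

The $q$P$_{\rm II}$ equation of \cite{KMT} has surface type $A_6^{(1)}$ and symmetry type $(A_1+A_1')^{(1)}$ \cite{HKW}. Up to powers of $q$, its only root variables are $a^{\pm1}$, where $a$ is the constant parameter. No root moves, which explains why no resonance condition appeared there.

\section{The \dP\ and $q$P$_{\rm VI}$ equations modulo a prime}

Let $p$ be odd, and let $a,z_0,\varepsilon\in\cO$ with $\varepsilon\ne0$. We write \eqref{dP2} in the coordinates $(x,y)=(u_n,u_{n-1})$. Its space of initial conditions is obtained by blowing up each of the points $(1,\infty)$, $(-1,\infty)$, $(\infty,1)$, $(\infty,-1)$ twice \cite{Sakai,KMT}. The second centres are given respectively by
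\[
(1-x)y=\alpha_n,\quad(1+x)y=\beta_n,\quad(1-y)x=\alpha_{n-1},\quad(1+y)x=\beta_{n-1}.
\]
This is a good model of type $D_5^{(1)}$, and the equation is defined over $\cO$.

Let $\gamma_1,\dots,\gamma_4$ be the classes of the lines $x=1$, $x=-1$, $y=1$, $y=-1$, each minus the two exceptional classes over its base point. They are simple roots of type $A_3^{(1)}$ with sum $\delta$. Identify $\Pic^0(D)$ with the additive group by means of $dx\wedge dy$. The root variables are then
\[
\alpha_n,\quad-\beta_n,\quad-\alpha_{n-1},\quad\beta_{n-1},
\]
and the step is $\varepsilon$. All four roots move. Up to sign and multiples of $\delta$, the only other roots are $\gamma_1+\gamma_3$ and $\gamma_2+\gamma_3$. Their root variables $\varepsilon/2$ and $\varepsilon/2-a$ are constant.

\begin{corollary}\label{dP2cor}
The \dP\ equation has an almost good reduction in the sense of Definition \ref{newdef} if and only if $\alpha_n\beta_n$ is a unit for all $n$. If $K=\Q_p$ and $\varepsilon$ is a unit, this never happens. In that case $R$ is a cycle of four rational curves. Of the $p^2+4p$ points of $\bar X\setminus\bar D$ over $\F_p$, exactly $p^2$ lie off $R$.
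\end{corollary}

\begin{proof}
The first statement is Corollary \ref{criterion}. In the second case every root variable is a multiple of $\varepsilon$ modulo $p$. By Lemma \ref{roots}, every root lies in some $\Lambda_F$ modulo $\delta$. The root system $A_3$ is irreducible, so there is a single nodal fibre. It is of type $A_3^{(1)}$ and is resonant.

Each component is the only divisor in its class, so it is defined over $\F_p$. Hence the cycle has $4(p+1)-4=4p$ points. Finally, $\bar X$ has $p^2+10p+1$ points, and the tree $\bar D$ of six rational curves has $6p+1$.
\end{proof}

There is no conflict with \cite{KMTT}, where $\alpha_n$ and $\beta_n$ are replaced by periodic sequences whose terms are units or zero. It is also observed there that the rational solutions should avoid $u_n\equiv1$ when $\alpha_n\equiv0$, and $u_n\equiv-1$ when $\beta_n\equiv0$.

Definition \ref{olddef} asks for less than Definition \ref{newdef}, since it uses only points of $\Z_p^2$ and lets $m$ depend on the point. We now use special solutions to show that the unmodified equation violates it as well.

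\begin{proposition}\label{counter}
Let $p$ be an odd prime, and let $\varepsilon=2$, $a=1$, $z_0=p-1$. There are uncountably many $(u_1,u_0)\in\Z_p^2$ with the following two properties. The solution of \eqref{dP2} is defined in $\Q_p$ for all $n\ge0$. For no $m\ge1$ does \eqref{AGR} hold, with finite values, at time $1$ and at this point.
\end{proposition}

\begin{proof}
Here $\alpha_n=n+p/2$ and $\beta_n=-\alpha_{n-1}$. Hence every solution of the Riccati equation
\begin{equation}\label{riccati}
(1-u_n)(1+u_{n+1})=\alpha_n
\end{equation}
solves \eqref{dP2}. With $\rho_n=1-u_n$, it reads $\rho_{n+1}=2-\alpha_n/\rho_n$.

(i) Let $\Sigma$ be the set of the four nodes of the cycle $R$. Since $\beta_1\equiv\alpha_0\equiv0$, the lines $x=-1$ and $y=1$ are nodal curves at time $1$. So $Q=\bar\pi_1^{-1}(-1,1)$ belongs to $\Sigma$. The line $x=-1$ carries only two nodes. We can therefore choose $u_0\in\Z_p$ such that $\xi=\bar\pi_1^{-1}(-1,\tilde u_0)\notin\Sigma$. In particular $\rho_0$ is a unit. Excluding countably many $u_0$, we ensure that the solution of \eqref{riccati} never takes the values $\pm1$ or $\infty$.

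(ii) For $n\not\equiv0\pmod p$, the M\"obius map $\rho_n\mapsto\rho_{n+1}$ has a good reduction. For $n\equiv0$, it sends every $\rho_n$ with $\tilde\rho_n\ne0$ to the residue class of $2$. Thus $\tilde\rho_1=2$, and
\[
\tilde\rho_n=H_n(2)/H_{n-1}(2)\in\P^1(\F_p)\qquad(1\le n\le p),
\]
where $H_n$ are the Hermite polynomials defined by $H_0=1$, $H_1=t$ and $H_{n+1}=tH_n-nH_{n-1}$. Since $H_p(t)\equiv t^p\pmod p$, we have $\tilde\rho_p\ne0$ and so $\tilde\rho_{p+1}=2$. Hence the sequence $(\tilde u_n)_{n\ge1}$ has period $p$, and $\tilde u_1=-1$.

(iii) We claim that $(\tilde u_s,\tilde u_{s-1})=\bar\pi_s(Q)$ for $2\le s\le p+1$. For $s=2$ both sides equal $(-1/2,-1)$. For $2\le s\le p$, the curve $(1-y)(1+x)=\alpha_{s-1}$ is smooth modulo $p$, with coordinate $x$. On this curve $\tilde\phi_s$ acts by
\[
(x,y)\mapsto\Big(\frac{\tilde\alpha_s}{1-x}-1,\;x\Big).
\]
This identity holds at the generic point of the curve, so it holds along its whole strict transform in $\bar X$. For $s<p$ it is the reduction of \eqref{riccati}. For $s=p$ it gives $(-1,x)$, in agreement with (ii). The claim follows by induction.

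(iv) The reduced equation and its space of initial conditions have period $p$, so the sets $\bar\pi_n(\Sigma)$ have period $p$. By (ii) and (iii), $(\tilde u_n,\tilde u_{n-1})\in\bar\pi_n(\Sigma)$ for all $n\ge2$. Suppose that \eqref{AGR} holds for some $m\ge1$. Then $\bar\pi_{m+1}(\xi)$ is a finite point of $\bar\pi_{m+1}(\Sigma)$. But $\bar\pi_{m+1}$ is injective over the affine plane, so $\xi\in\Sigma$, a contradiction.
\end{proof}

As a multiplicative example we take the $q$P$_{\rm VI}$ equation \cite{JS}:
\[
z(t)z(qt)=b_3b_4\frac{(y(t)-ta_1)(y(t)-ta_2)}{(y(t)-a_3)(y(t)-a_4)},\qquad
y(t)y(qt)=a_3a_4\frac{(z(qt)-tb_1)(z(qt)-tb_2)}{(z(qt)-b_3)(z(qt)-b_4)},
\]
where $b_1b_2/(b_3b_4)=q\,a_1a_2/(a_3a_4)$.

\begin{corollary}\label{qP6}
Let $p$ be any prime. Suppose that $q$, $t$ and all $a_i$, $b_i$ are units of $\cO$, and that $q$ is not a root of unity. Then $q$P$_{\rm VI}$ has an almost good reduction in the sense of Definition \ref{newdef} if and only if none of the eight numbers
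\[
ta_i/a_j,\qquad tb_i/b_j\qquad(i=1,2;\ j=3,4)
\]
is congruent to a power of $q$ modulo $\p$.
\end{corollary}

\begin{proof}
The base points are $(ta_i,0)$, $(a_j,\infty)$, $(0,tb_i/q)$ and $(\infty,b_j)$. We blow them up successively along the strict transforms of the four lines $y,z=0,\infty$. This gives a good model of type $A_3^{(1)}$ with step $q^{\pm1}$, and the reduced map is birational.

The roots form a system of type $D_5$ modulo $\delta$, with twenty pairs $\pm\gamma$. Four pairs come from two base points on the same line, with root variables $a_1/a_2$, $a_3/a_4$, $b_1/b_2$, $b_3/b_4$. Eight pairs come from curves of bidegree $(1,1)$ through one base point on each line, with root variables $qa_ib_{j'}/(a_jb_{i'})$. None of these depends on $t$.

The remaining eight pairs come from lines that join base points on opposite sides. Their root variables are $ta_i/a_j$ and $tb_i/(qb_j)$, and they move. Now apply Corollary \ref{criterion}.
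\end{proof}

For example, over $\Q_p$ the property fails whenever $q$ is a primitive root modulo $p$. Two steps of the $q$P$_{\rm III}$ equation
\[
x_{n+1}x_{n-1}=\frac{ab(x_n-cq^n)(x_n-dq^n)}{(x_n-a)(x_n-b)}
\]
form a case of $q$P$_{\rm VI}$ with step $q^2$. So for $q$P$_{\rm III}$ the condition is that none of $c/a$, $c/b$, $d/a$, $d/b$ be congruent to a power of $q$. The hypotheses stated in \cite{K1,K2} do not include this condition, which is necessary for Definition \ref{newdef}.

\section{Concluding remarks}

We have compared the discrete Painlev\'e equations over a local field with their reductions, for all surface types. The reduced equation has a space of initial conditions at every good prime. However, it describes the long-time behaviour of the $p$-adic residue classes only outside the resonant fibres. There the confinement length is uniformly bounded, while on the resonant fibres the flops accumulate and are never undone. Almost good reduction therefore requires more than singularity confinement: the moving roots must also stay non-resonant modulo the prime.

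Three questions remain open. First, the bound $M$ comes from a noetherian argument, and we have not computed it. Second, Theorem \ref{main}(ii) allows points over finite extensions of $K$. We have shown failure in the weaker sense of Definition \ref{olddef} only for the family of Proposition \ref{counter}, and we do not know whether it occurs for every resonant equation. Third, our proofs use the geometry of surfaces, so they do not cover the higher order systems of \cite{KNY}.

\begin{thebibliography}{99}
\bibitem{BR} D. Burns and M. Rapoport, On the Torelli problem for k\"ahlerian K-3 surfaces, \textit{Ann. Sci. \'Ecole Norm. Sup.} \textbf{8} (1975), 235--273.
\bibitem{HKW} T. Hamamoto, K. Kajiwara and N. S. Witte, Hypergeometric solutions to the $q$-Painlev\'e equation of type $(A_1+A_1')^{(1)}$, \textit{Int. Math. Res. Not.} (2006), 84619.
\bibitem{Har} B. Harbourne, Anticanonical rational surfaces, \textit{Trans. Amer. Math. Soc.} \textbf{349} (1997), 1191--1208.
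\bibitem{JS} M. Jimbo and H. Sakai, A $q$-analog of the sixth Painlev\'e equation, \textit{Lett. Math. Phys.} \textbf{38} (1996), 145--154.
\bibitem{JR1} N. Joshi and P. Roffelsen, Arithmetic dynamics of a discrete Painlev\'e equation, arXiv:2508.18578.
\bibitem{JR2} N. Joshi and P. Roffelsen, On integrals of non-autonomous dynamical systems in finite characteristic, arXiv:2602.09298.
\bibitem{KNY} K. Kajiwara, M. Noumi and Y. Yamada, Discrete dynamical systems with $W(A_{m-1}^{(1)}\times A_{n-1}^{(1)})$ symmetry, \textit{Lett. Math. Phys.} \textbf{60} (2002), 211--219.
\bibitem{K1} M. Kanki, Integrability of discrete equations modulo a prime, \textit{SIGMA} \textbf{9} (2013), 056.
\bibitem{K2} M. Kanki, Several results on the almost good reduction property to the $q$-discrete Painlev\'e equations over the field of $p$-adic numbers, arXiv:2609.33105.
\bibitem{KMTT} M. Kanki, J. Mada, K. M. Tamizhmani and T. Tokihiro, Discrete Painlev\'e II equation over finite fields, \textit{J. Phys. A} \textbf{45} (2012), 342001.
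\bibitem{KMT} M. Kanki, J. Mada and T. Tokihiro, The space of initial conditions and the property of an almost good reduction in discrete Painlev\'e II equations over finite fields, \textit{J. Nonlinear Math. Phys.} \textbf{20} (2013), 101--109; arXiv:1209.0223.
\bibitem{LM} C. Liedtke and Y. Matsumoto, Good reduction of K3 surfaces, \textit{Compos. Math.} \textbf{154} (2018), 1--35.
\bibitem{Loo} E. Looijenga, Rational surfaces with an anti-canonical cycle, \textit{Ann. of Math.} \textbf{114} (1981), 267--322.
\bibitem{RV} J. A. G. Roberts and F. Vivaldi, Arithmetical method to detect integrability in maps, \textit{Phys. Rev. Lett.} \textbf{90} (2003), 034102.
\bibitem{SU} M.-H. Saito and H. Umemura, Painlev\'e equations and deformations of rational surfaces with rational double points, arXiv:math/0007156.
\bibitem{Sakai} H. Sakai, Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, \textit{Comm. Math. Phys.} \textbf{220} (2001), 165--229.
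\bibitem{Sil} J. H. Silverman, \textit{The Arithmetic of Elliptic Curves}, 2nd ed., Springer, 2009.
\bibitem{Tot} B. Totaro, Moving codimension-one subvarieties over finite fields, \textit{Amer. J. Math.} \textbf{131} (2009), 1815--1833.
\end{thebibliography}

\end{document}
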